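\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
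\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nielsen realization of finite groups for del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nielsen realization problem asks which finite groups of mapping classes lift to finite groups of symmetries. We solve it on the $4$-manifolds underlying del Pezzo surfaces for all irreducible finite groups that preserve the positive cone and have invariant homology of rank one. Such a group is realizable by diffeomorphisms if and only if it is realizable by automorphisms of a del Pezzo surface, and if and only if it is realizable by automorphisms of a K\"ahler--Einstein structure. Lee, Lewis and Raman proved this for cyclic groups in degree at least two. Our obstructions hold for every smooth structure. The proof uses the fixed surfaces of a smooth action to construct an algebraic surface with the same symmetries.
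\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $3\le n\le 8$, let
\[
M_n:=\CP^2\# n\overline{\CP^2}
\]
be the smooth manifold underlying the del Pezzo surfaces of degree $9-n$. The action on homology identifies its topological mapping class group $\Mod(M_n)$ with $\mathrm O(1,n)(\Z)$; see \cite{freedman,gghkp}. Let $\Mod^+(M_n)$ be the subgroup that preserves each half of the positive cone.

By Kerckhoff's theorem \cite{kerckhoff}, every finite group of mapping classes of a closed hyperbolic surface acts on that surface, and it can be made to preserve a complex structure and a metric of constant curvature. On $M_n$, many finite groups of mapping classes do not act at all \cite{lee,llr}. The part of Kerckhoff's theorem that can survive is the agreement between topology and geometry. For a finite group $G\le \Mod(M_n)$ there are three questions to compare.
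\begin{itemize}
\item \textit{(Complex)} Does $G$ lift isomorphically to the automorphism group of a del Pezzo structure on $M_n$?
\item \textit{(Metric)} Does $G$ lift isomorphically to the isometry group of an Einstein metric on $M_n$?
\item \textit{(Smooth)} Does $G$ lift isomorphically to $\Diff^+(M_n)$?
\end{itemize}
A positive answer to either of the first two gives a positive answer to the third. For the converse, one has to produce an algebraic surface from a group of diffeomorphisms.

\subsection{Statement of results}

Following \cite{lee-inv,llr}, call $G$ \emph{reducible} if it preserves an orthogonal decomposition of $H_2(M_n,\Z)$ into the homology lattices of a del Pezzo surface and of $\#k\overline{\CP^2}$ with $k>0$. Otherwise call it \emph{irreducible}.

\begin{theorem}[Equivalence of Nielsen realizations for finite groups]\label{thm:main}
Let $3\le n\le 8$, and let $G\le\Mod^+(M_n)$ be finite and irreducible with $H_2(M_n,\Z)^G\cong\Z$. The following are equivalent.
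\begin{enumerate}[label=(\alph*)]
\item (Metric) $G$ lifts to a group of isometries of an Einstein metric of positive symplectic type.
\item (Complex) $G$ lifts to a group of automorphisms of a del Pezzo surface $(M_n,J)$.
\item (K\"ahler--Einstein) $G$ lifts to a group of automorphisms of a K\"ahler--Einstein structure on a del Pezzo surface $(M_n,J)$.
\item (Smooth) $G$ lifts to $\Diff^+(M_n)$.
\end{enumerate}
\end{theorem}

For cyclic $G$ and $n\le7$ this is the main theorem of Lee--Lewis--Raman \cite[Theorem 1.1]{llr}, whose metric terminology we use. They ask about the case $n=8$, and about methods for finite groups in general \cite[Section 1.1]{llr}.

\begin{remark}[On the rank condition]
The groups in Theorem \ref{thm:main} are the topological counterparts of the minimal del Pezzo $G$-surfaces in the classification of finite subgroups of the plane Cremona group. Without the rank condition the equivalence already fails for an involution of $M_7$ \cite[Proposition 4.4]{llr}. We do not treat reducible groups or groups of conic bundle type.
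\end{remark}

The new implication is (d)$\Rightarrow$(b), and it does not depend on the smooth structure. Let $K\in H_2(M_n,\Z)$ be the canonical class.

\begin{theorem}[Algebraic models for smooth actions]\label{thm:model}
Let $3\le n\le8$, and let $M$ be a smooth oriented manifold with an orientation-preserving homeomorphism to $M_n$. Suppose that a finite group $G\le\Diff^+(M)$ acts faithfully on $H_2(M,\Z)$ and that $H_2(M,\Z)^G=\Z K$. Then there are a del Pezzo surface $X$, an embedding $G\hookrightarrow\Aut(X)$, and a $G$-equivariant isometry $H_2(M,\Z)\to H_2(X,\Z)$ taking $K$ to $K_X$.
\end{theorem}

The lists of Dolgachev--Iskovskikh \cite[Section 6]{DI} therefore classify the smoothly realizable groups in Theorem \ref{thm:main}. Their largest orders are compared below with the order of the Weyl group $W_n$, the stabilizer of $K$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
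$n$&3&4&5&6&7&8\\ \hline\hline
$|W_n|$&12&120&1920&51840&2903040&696729600\\ \hline
largest realizable order&12&120&160&648&336&144\\ \hline
\end{tabular}
\end{center}

Theorem \ref{thm:main} does not reduce to its cyclic case, for two reasons. The elements of an irreducible group may all be reducible. Moreover, realizability cannot be tested on small subgroups.

\begin{corollary}\label{cor:local}
There is a subgroup of order $320$ in $W_5$ that is not realizable by diffeomorphisms of any smooth structure on $M_5$, although each of its cyclic subgroups and each of its Sylow subgroups is realizable on a del Pezzo surface.
\end{corollary}

The proof has three ingredients. First, the fixed surfaces of a conjugacy class of involutions add up to a multiple of $K$. Comparing this with the number of points in which two such surfaces can meet bounds their degrees. The spin$^c$ index theorem then determines the involutions of negative trace (Proposition \ref{prop:inv}).

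Second, an invariant fixed surface carries enough information to build $X$. For a torus, restricting harmonic connections gives an equivariant period point of an anticanonical pair. For a surface of higher genus, holonomy identifies its homology modulo $2$ or $3$ with a quotient of $K^\perp$.

Third, we go through the possible minimal normal subgroups of $G$. This step involves cases, but it requires neither a list of the subgroups of $W_n$ nor a computer. It uses the list of simple groups whose order has no prime factor larger than $7$.

\subsection{Related work}

Farb--Looijenga \cite{FL} compared the smooth, metric and complex problems for K3 surfaces. Lee \cite{lee,lee-inv} treated del Pezzo surfaces of high degree and involutions, and Pesikoff \cite{pesikoff} has studied $\#n\CP^2$. Our use of the $G$-signature theorem together with Edmonds' theorem \cite{edmonds} follows these papers and \cite{llr}. Gauge-theoretic obstructions appear in work of Baraglia--Konno \cite{BK}. We do not need gauge theory.

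For homology projective planes, Wilczy\'nski \cite{wil} and Hambleton--Lee \cite{HL} showed that finite groups acting trivially on homology are subgroups of $\PGL_3(\C)$. Chen--Li--Wu \cite{CLW} established the dichotomy between del Pezzo surfaces and conic bundles for finite symplectic actions. We assume no invariant symplectic or almost complex structure.

Recovering a rational surface and its automorphisms from the restriction of line bundles to an anticanonical curve is a classical technique; see Looijenga \cite{looijenga} and McMullen \cite{mcmullen}. So is the relation between del Pezzo surfaces of degrees $2$ and $1$ and curves of genus $3$ and $4$ \cite[Chapter 8]{dolgachev}. Here we obtain the input for these constructions from a smooth action.

\subsection{Outline}

Section \ref{sec:fixed} constrains fixed sets, and Section \ref{sec:periods} constructs del Pezzo surfaces from fixed surfaces. Section \ref{sec:56} proves Theorem \ref{thm:model} for $n=5,6$. Sections \ref{sec:7} and \ref{sec:8} treat the main classes of groups with a normal $2$-subgroup for $n=7,8$. Section \ref{sec:rest} handles the remaining groups and completes the proofs.

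\section{Fixed sets of minimal groups}\label{sec:fixed}

In this section we show that the absence of invariant classes forces fixed sets to resemble those of algebraic automorphisms.

\subsection{The Weyl group}

Until Section \ref{sec:proofs}, let $5\le n\le8$, $d=9-n$ and $W=W_n$, and let $M$ be as in Theorem \ref{thm:model}. Put $L=H_2(M,\Z)=H^2(M,\Z)$, $\EE=K^\perp$ and $\deg x=-K\cdot x$. The \emph{norm} of $x\in\EE$ is $-x^2$. Traces and determinants are taken on $\EE$, and an element is \emph{even} if its determinant is $1$. For $n=7,8$, let $\beta\in W$ be the element that negates $\EE$, and write $-g=\beta g$. The dihedral group of order $2m$ is $\Dih_m$.

\begin{definition}
A subgroup $G\le W$ is \emph{minimal} if $\EE^G=0$. It is \emph{geometric} if it is conjugate in $W$ to a subgroup of the automorphism group of a del Pezzo surface of degree $d$.
\end{definition}

\emph{Throughout, $G$ is minimal and is given with a lift to $\Diff^+(M)$.} Our goal is to prove that $G$ is geometric. Everything we prove also applies to minimal subgroups of $G$, and to minimal groups of automorphisms of del Pezzo surfaces. Minimality says that
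\begin{equation}\label{eq:min}
x\in L^G\quad\Longrightarrow\quad x=-\frac{\deg x}{d}K,\qquad x^2=\frac{(\deg x)^2}{d}\ge0 .
\end{equation}

We name conjugacy classes as in Carter \cite{carter} and use the following standard facts \cite{carter,GP,atlas}. The pointwise stabilizer of a subspace of $\EE\otimes\Q$ is generated by the reflections in the roots orthogonal to it. An element with no nonzero fixed vector is determined up to conjugacy by its characteristic polynomial. The elements of odd prime order have type $jA_2$ ($j\le4$), $A_4$, $2A_4$ or $A_6$.

For an involution $g$, let $k=k(g)$ be the rank of its $(-1)$-eigenlattice. This lattice has type $kA_1$ with $k\le4$, or $D_4$, $D_4+A_1$, $D_6$, $E_7$ or $E_8$ \cite{richardson}. Call an involution $z$ \emph{elliptic} if the type is $D_4$. Since $L$ is unimodular, an elliptic involution satisfies
\begin{equation}\label{eq:ell}
(1-z)L=2D_4^*,\qquad\text{and all norms in $2D_4^*$ are divisible by }4.
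\end{equation}
The lattice $\EE^z$ is $A_2(2)$, $3A_1$, $D_4$ for $n=6,7,8$. The centralizer of $z$ is a $\{2,3\}$-group with no element of order $9$.

\subsection{Fixed point formulas}

For $1\ne g\in G$, the Lefschetz and $G$-signature theorems \cite{AS,gordon} give
\begin{equation}\label{eq:sig}
\chi(M^g)=3+\tr g,\qquad
\sign(g)=1-\tr g=-\sum_p\cot\frac{\theta_p}2\cot\frac{\theta'_p}2+\sum_F F^2\csc^2\frac{\psi_F}2 .
\end{equation}
Here $\theta_p,\theta_p'$ are the rotation angles at an isolated fixed point, and $\psi_F$ is the normal angle of a fixed surface. In particular $M^g\neq\emptyset$. If $g$ has order $m$, we say that $p$ has \emph{weights} $(a,b)$ when the angles are $2\pi a/m$ and $2\pi b/m$.

For $g$ of prime order, let $\mathsf t,\mathsf c,\mathsf r$ be the numbers of trivial, cyclotomic and regular summands of $L$. The number $\mathsf r$ is the rank of the discriminant group of $(L^g)^\perp$. Edmonds' theorem \cite[Proposition 2.4]{edmonds} states that, with coefficients modulo the order of $g$,
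\begin{equation}\label{eq:edmonds}
b_0(M^g)+b_2(M^g)=\mathsf t+2,\qquad b_1(M^g)=\mathsf c .
\end{equation}

For an involution $g$, let $F_g$ be the union of its fixed surfaces. The first lemma orients it.

\begin{lemma}\label{lem:spinc}
The action of $G$ lifts to the spin$^c$ structure with $c_1=-K$, with the following consequences.
\begin{enumerate}[label=(\alph*)]
\item An abelian subgroup fixing a point acts on the tangent space through a maximal torus of $\SO(4)$.
\item For each involution $g$, the surface $F_g$ has an orientation and each isolated fixed point $p$ has a sign $\epsilon_g(p)$. These are compatible with conjugation in $G$, and
\begin{equation}\label{eq:index}
F_g^2=2k+1-n,\qquad \deg F_g+\sum_p\epsilon_g(p)\equiv4\pmod{16}.
\end{equation}
\item If $g\neq h$ are commuting involutions, then $F_g$ and $F_h$ meet transversally, at isolated fixed points $p$ of $gh$, with signs $\epsilon_{gh}(p)$.
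\end{enumerate}
\end{lemma}

\begin{proof}
Choose an invariant metric and a spin$^c$ connection with harmonic curvature. The connection is unique up to gauge, so the lifts of elements of $G$ that preserve it form a central extension of $G$ by $S^1$. The index of the Dirac operator is a virtual representation of this extension, of dimension $(K^2-\sigma(M))/8=1$. Its determinant is the identity on $S^1$. We lift $G$ to the kernel of the determinant. Part (a) follows because abelian subgroups of $\mathrm{Spin}^c(4)\subset\mathrm U(2)\times\mathrm U(2)$ are diagonalizable.

At an isolated fixed point, $g$ acts on the spinor space $S^+$ by a sign $\epsilon_g(p)$. Along $F_g$ it acts on $S^+$ with eigenvalues $1$ and $-1$. The first eigenline defines a $g$-invariant complex structure on $TM|_{F_g}$, and this orients $F_g$. By the equivariant index theorem \cite{AS}, the trace of $g$ on the index is $\frac14(\deg F_g+\sum\epsilon_g(p))$. The index has dimension $1$ and trivial determinant, so this trace is $1$ modulo $4$. The value of $F_g^2$ comes from \eqref{eq:sig}.

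In (c), the two tangent planes are complementary by (a). The complex structures defined by $g$ and $h$ are equal if $\epsilon_{gh}(p)=1$, and opposite otherwise.
\end{proof}

Since $\chi(M)=n+3$, every $2$-subgroup of $G$ fixes a point when $n=6,8$, and has an orbit of size at most two when $n=7$. By (a),
\begin{equation}\label{eq:rank}
\text{the $2$-rank of $G$ is at most $2$ for $n=6,8$, and at most $3$ for $n=7$.}
\end{equation}
Similarly, for $n=7,8$ the Sylow subgroups of odd order embed in $\SO(4)$. They are therefore abelian of rank at most two.

\begin{lemma}\label{lem:odd}
Let $r\in G$ have odd prime order.
\begin{enumerate}[label=(\alph*)]
\item If $r$ has type $A_2$, $2A_2$, $A_4$ or $A_6$, then $M^r$ consists of spheres and points. Here $\mathsf r=2$ for $2A_2$, and $\mathsf r=1$ otherwise.
\item In the remaining cases $M^r$ consists of isolated points and one surface $F$, with $F^2>0$.
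\begin{itemize}
\item For $3A_2$, the surface is a torus and there are $n-6$ points. We have $F^2=3$ if $n=6$, and $F^2\le2$ otherwise.
\item For $4A_2$, the surface has genus two and $F^2=4$. There is one point, of weights $(1,1)$.
\item For $2A_4$, the surface is a torus and there is one point. If $[F]\in\Z K$, then $[F]=\pm K$.
\end{itemize}
In these cases every element of $G$ that normalizes $\gen r$ centralizes it.
\item If $g\in G$ normalizes $\gen r$ and preserves a component of $M^r$, then $grg^{-1}=r^{\pm1}$.
\item If $n\ge7$ and $r$ has type $A_2$, then $r$ is not central in $G$.
\end{enumerate}
Furthermore, $G$ contains no element of type $A_8$.
\end{lemma}

\begin{proof}
In (a) we have $\mathsf c=0$. In (b), the triple $(\mathsf t,\mathsf c,\mathsf r)$ is $(n-6,2,1)$, $(1,4,0)$ and $(1,2,0)$ respectively. For elements of order three, \eqref{eq:sig} reads
\[
3-3\tr r=m_{12}-m_{11}+4\sum F^2,
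\]
where $m_{ab}$ counts the points of weights $(a,b)$. Together with \eqref{eq:edmonds}, this gives the assertions about $3A_2$ and $4A_2$. For $2A_4$, choose a generator with normal angle $2\pi/5$. Then $|F^2\csc^2(\pi/5)-3|\le\cot^2(\pi/5)$, so $F^2=1$. No element of $W$ negates a class of positive square. Hence the normalizer of $\gen r$ preserves the orientation of $F$ and the normal angle, and so it centralizes $r$.

Part (c) holds because the normal angle of a surface is determined up to sign, and the weights at a point are determined up to order and simultaneous sign. In (d), orient the fixed spheres by their normal angles and let $F$ be their union. There are at most $n$ isolated points, so $4F^2\le12-2n<0$. If $r$ were central, this would contradict \eqref{eq:min}.

Finally let $g$ have type $A_8$. Then $\gen g$ is minimal, $\chi(M^g)=2$, and $g^3$ has type $3A_2$ with a fixed torus $F$ of square $1$. The element $g$ fixes both isolated points of $g^3$, so it acts on $F$ freely or trivially. A free action would make $F^2$ divisible by three. Thus $\gen g$ acts freely off $M^g$, and $M$ and $M^g$ have the same equivariant Tate cohomology \cite[VII.10]{brown}. In degree zero, that of $M$ has order at most $9^3$, while that of $M^g$ has order $9^4$. This is a contradiction.
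\end{proof}

The next lemma concerns dihedral subgroups.

\begin{lemma}\label{lem:dihedral}
Let an involution $t\in G$ invert an element $r\in G$ of odd prime order $p$.
\begin{enumerate}[label=(\alph*)]
\item If $t$ preserves $a$ isolated points and $b$ spheres of $M^r$, then $a+2b\le 1-\tr t+\mathsf r$. In particular, $\tr t\le2$ when $r$ has type $A_{p-1}$.
\item If $t$ is elliptic, then $r$ has type $2A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:odd}, $r$ has $\mathsf c=0$. We compare the Brauer traces of $t$ on the isomorphic $\gen r$-equivariant Tate cohomology groups of $M$ and $M^r$ in degree zero. The element $t$ negates the periodicity class. It also reverses each sphere that it preserves. The trace for $M^r$ is therefore $a+2b$, and the trace for $M$ is $2-\tr(t\mid\hat H^0(\gen r,L))$. Now $\hat H^0(\gen r,L)$ is the quotient of $L^r/pL^r$ by a subspace of dimension $\mathsf r$, and $t$ has trace $1+\tr t$ on $L^r$. This proves (a).

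For (b), give $\EE/2\EE$ the quadratic form $x^2/2$. By \eqref{eq:ell}, the image of $1-t$ is totally singular of dimension at most two. The subspace $(1-r)(\EE/2\EE)$ is a free $\FF_2[\gen t]$-module, so it contains a totally singular subspace of half its dimension that lies in this image. For $A_6$ the dimension is too large. For $A_2$ and $A_4$ the form has minus type, so there is no such subspace.
\end{proof}

\subsection{Averaging over a conjugacy class}

The following proposition is the main constraint that minimality places on individual elements.

\begin{proposition}\label{prop:inv}
Let $g\in G$ be an involution other than $\beta$. One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $g$ is elliptic, $F_g$ is a torus in the class $-K$, and there are $4-d$ isolated fixed points, all of sign $+1$.
\item $k(g)\le3$, and $M^g$ consists of spheres and points.
\end{enumerate}
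In both cases $|\deg F_g|\le d$. If $k(g)=3$ and $n\le7$, then $n=7$, the set $M^g$ is finite, and $-g$ is an elliptic element of $W$.
\end{proposition}

\begin{proof}
Let $C$ be the conjugacy class of $g$ in $G$. Applying \eqref{eq:min} to $\sum_{h\in C}[F_h]$ gives
\begin{equation}\label{eq:avg}
\frac1{|C|}\sum_{h\in C}F_g\cdot F_h=\frac{(\deg F_g)^2}{d}.
\end{equation}
For $h\ne g$, the surfaces $F_g$ and $F_h$ meet cleanly, in circles and points. A circle contributes zero to the intersection number, because its excess bundle is an oriented line bundle. Each point is a transverse intersection, and it is an isolated fixed point of $gh$. Let $I$ be the number of these points.

Suppose $gh$ has even order. The involution in $\gen{gh}$ commutes with $g$, preserves the orientation of $F_g$, and fixes no component of $F_g$ pointwise. So $I$ is at most the total Betti number of $F_g$. By \eqref{eq:edmonds} this is at most $n+3-2\mathsf r\le n+1$. If $gh$ has odd order, then $I$ is at most the total Betti number of the fixed set of a power of prime order, and this is at most $n$.

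Also $F_g^2<n+1$. Hence \eqref{eq:avg} gives $(\deg F_g)^2<d(n+1)$. Since $\deg F_g\equiv F_g^2\equiv d\pmod2$, we conclude that $|\deg F_g|\le d$.

The reverse Cauchy--Schwarz inequality in $L$ now gives $2k+1-n\le d$. That is, $k\le4$, with equality only if $[F_g]=\pm K$. If $k\le3$ then $\mathsf c=0$, which is (b). If $k=4$, there are at most $\mathsf t$ isolated points, and $\mathsf t$ is $4-d$ for type $D_4$ and $2-d$ for type $4A_1$. The congruence \eqref{eq:index} then forces (a).

Finally suppose $k=3$, $n\le7$ and $F_g\neq\emptyset$. Again $\mathsf t=4-d$, and \eqref{eq:index} shows that $F_g$ is a single sphere of degree $d$. If $gh$ has even order, then $I\le2$. If $gh$ has odd order, then Lemma \ref{lem:dihedral}(a), applied to a power of prime order, gives $I\le7-n+\mathsf r$. Here $\mathsf r\le2$, so in all cases $I\le d$. Since $F_g^2=7-n<d$, this contradicts \eqref{eq:avg}. Thus $F_g=\emptyset$, and $n=7$ by \eqref{eq:index}.

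In general,
\begin{equation}\label{eq:parity}
\text{if an involution $g$ has finite fixed set, then $x\cdot gx$ is even for all $x\in L$.}
\end{equation}
Indeed, a generic surface representing $x$ misses $M^g$ and meets its image in pairs of points. There are two classes with $k=3$ in $W_7$. One is represented by three transpositions of exceptional classes, which fix the seventh exceptional class, so it violates \eqref{eq:parity}. The other is the negative of the elliptic class.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $z\in G$ be elliptic.
\begin{enumerate}[label=(\alph*)]
\item An element of order four that fixes $F_z$ pointwise fixes exactly $2-d$ isolated points of $M^z$. It is odd and has trace $-1-d$. No element of order eight fixes $F_z$ pointwise.
\item If $G$ contains a four-group all of whose involutions are elliptic, then $n=7$. There is no subgroup $(\Z/2)^3$ with this property.
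\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ have order four, so that $g^2=z$. The equivariant line bundles $\det S^+$ and $\cO(F_z)$ have the same Chern class, so they differ by a character of $\gen g$. Along $F_z$, the element $g$ acts by a sign on the line in $S^+$ fixed by $z$. It therefore acts on $\det S^+$ as it does on the normal bundle, and the character is trivial.

At an isolated point of $M^z$ fixed by $g$, the action of $g$ on $S^+$ now has determinant $1$ and square $1$. It is a scalar, so the weights are $(1,-1)$. If there are $m$ such points, \eqref{eq:sig} gives $4=\chi(M^g)+\sign(g)=2m+2d$. This determines $m$ and the trace. The element $g$ has eigenvalue $-1$ with multiplicity three. So it is odd and is not a square.

(b) Let $z_1,z_2,z_3$ be the involutions. By Lemma \ref{lem:spinc}(c) and Proposition \ref{prop:inv}, any two of their tori meet in exactly $d$ points. Thus $z_2$ has $2d$ fixed points on the torus $F_{z_1}$, and $d=2$. Moreover, $F_{z_2}\cap F_{z_3}$ consists of both isolated fixed points of $z_1$. A group $(\Z/2)^3$ of elliptic involutions would therefore fix a point, contrary to Lemma \ref{lem:spinc}(a).
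\end{proof}

We can now list the small normal $2$-subgroups.

\begin{lemma}\label{lem:normal2}
Let $n\ge6$ and $\beta\notin G$. A central involution of $G$ is elliptic, or else $n=7$ and $k=3$. A noncyclic minimal normal $2$-subgroup is a four-group whose involutions are conjugate in $G$. Either $n=6$ and they have $k=2$, or $n=7$ and they are elliptic.
\end{lemma}

\begin{proof}
A central involution has $F_g^2\ge0$ by \eqref{eq:min}. The first assertion follows from Proposition \ref{prop:inv}.

A noncyclic minimal normal $2$-subgroup $N$ has rank two or three, and $G$ acts irreducibly on it. Hence $G$ is transitive on its involutions. In rank three we have $n=7$ and $\dim\EE^N=(56-14k)/8$. This forces $k=4$, contrary to Lemma \ref{lem:elliptic}. In rank two, $k$ is even, and it remains to exclude $k=2$ for $n=7,8$.

Let $F_1,F_2,F_3$ be the fixed surfaces, $m=F_1\cdot F_2$ and $a=|F_1\cap F_2|$. Then $M^N$ has $3a$ points. So $3a\le n-1$ and $m\equiv a\equiv n+3\pmod 2$. By \eqref{eq:min},
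\[
3(5-n)+6m=9(\deg F_1)^2/d .
\]
For $n=8$ this gives $m=3$, and for $n=7$ it gives $m=1$ or $4$. Each value contradicts $|m|\le a\le2$ or the parity condition.
\end{proof}

\section{From fixed surfaces to del Pezzo surfaces}\label{sec:periods}

This section provides the constructions that produce a del Pezzo surface together with the correct action on its homology. Fix a $G$-invariant metric on $M$. Each $x\in L$ is the Chern class of a Hermitian line bundle $\mathcal L_x$ with a connection of harmonic curvature. This bundle with connection is unique up to isomorphism.

\subsection{Holonomy along a fixed surface}

Let $g\in G$ have order $m$ and fix pointwise a connected oriented surface $F$ of genus $\gamma>0$, with normal angle $2\pi/m$. Put
\[
L_g=(L^g)^\perp,\qquad \cD=L_g/(1-g)L,\qquad b(x,y)=x\cdot(1-g)^{-1}y\in\Q/\Z .
\]
The order of $\cD$ is $\det(1-g\mid L_g)$ divided by the discriminant of $L_g$. For $x\in L_g$ the curvature of $\mathcal L_x$ averages to zero under $\gen g$, so it vanishes on $F$. Let $\hol(x)\in H^1(F,\mathbb R/\Z)$ be the holonomy of $\mathcal L_x|_F$.

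\begin{lemma}\label{lem:hol}
Suppose that $|\cD|=m^{2\gamma}$. Then $\hol$ induces an isomorphism $\cD\to H^1(F,\frac1m\Z/\Z)$. It is equivariant under the centralizer of $g$ in $G$, and it identifies $b$ with the intersection form of $F$, up to a universal sign.
\end{lemma}

By \eqref{eq:edmonds}, the hypothesis holds when $m$ is prime and $F$ is the only component of $M^g$ of positive genus.

\begin{proof}
Let $c\subset F$ be a circle and let $S$ be a $2$-chain in $M$ with boundary $c$. Put $y_c=[S-gS]\in L_g$, and let $\Sigma=\sum_j (g^j)^*$. For $x\in L_g$, and any closed form $\omega$ representing $x$ with $\Sigma\omega=0$, we have
\[
\hol(x)(c)=\int_S\omega=b(x,y_c)\pmod\Z .
\]
In particular, $\hol$ factors through $\cD$ and takes values of order dividing $m$.

To evaluate $\hol(y_c)$ on a circle $c'$ transverse to $c$, push $c$ off $F$ to a circle $c^+$ and choose $S^+$ with boundary $c^+$. Let $Y$ be the annulus swept out as $c^+$ rotates to $gc^+$ in the normal direction. The cycle $S^++Y-gS^+$ represents $y_c$, and we may assume that it misses $c'$. The sum of its translates under $\gen g$ is the torus $\partial(c\times D^2)$, where $D^2$ is a normal disk of $F$.

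Take a Thom form $\eta$ of this cycle supported away from $c'$, and use $\omega=\eta-\frac1m\Sigma\eta$. On a chain bounded by $c'$, the integral of $\eta$ is an integer. The integral of $\Sigma\eta$ is the linking number of $c'$ with the torus, which is $\pm c\cdot c'$. Hence
\[
\hol(y_c)(c')=b(y_c,y_{c'})=\pm\,c\cdot c'/m .
\]
Thus $\hol$ is surjective, and it is bijective by counting.
\end{proof}

\subsection{Periods of an invariant torus}\label{sec:torus}

Suppose that $F\subset M$ is a $G$-invariant oriented torus in the class $-K$. The metric makes $F$ a curve of genus one on which $G$ acts holomorphically. Restricting $\mathcal L_x$ to $F$ gives a $G$-equivariant homomorphism
\[
\phi:L\to\Pic(F),\qquad \deg\phi(x)=\deg x .
\]
We identify the points of $F$ with the classes of degree one. The class $\cN=\phi(-K)$ is the normal bundle of $F$ with an invariant holomorphic structure, and $G$ acts faithfully on its total space.

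Let $Z\le G$ be the subgroup acting trivially on $F$. It is cyclic and central. Let $\lambda:G\to\C^*$ be the action on the Lie algebra of $\Pic^0(F)$. The kernel of $\lambda$ acts on $F$ by translations that preserve $\cN$, so these are translations by $d$-torsion points.

\begin{definition}
A vector $x\in\EE$ is \emph{killed} if $\phi(x)=0$ and $x$ is orthogonal to the $\lambda$-eigenspace of $G$ in $\EE\otimes\C$.
\end{definition}

The killed vectors form a $G$-invariant subgroup. Its complex span contains none of the characters $1,\lambda,\bar\lambda$.

\begin{proposition}\label{prop:torelli}
If no root is killed, then $G$ acts on a del Pezzo surface $X$ with the given action on $L$. Moreover, $X$ contains $F$ as an invariant anticanonical curve, with the given action of $G$.
\end{proposition}

\begin{proof}
Let $\psi:L\to\operatorname{Lie}\Pic^0(F)$ be a generic equivariant homomorphism vanishing on $K$. Then $\phi'=\phi+\exp\psi$ is equivariant, and it is nonzero on every root.

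Let $H,E_1,\dots,E_n$ be a standard basis of $L$. Embed $F$ in $\CP^2$ by $\phi'(H)$, and blow up the points $\phi'(E_i)$. The resulting surface $X$ contains $F$ as an anticanonical curve of positive square, and the restriction map is $\phi'$. A $(-2)$-curve would be disjoint from $F$ and would give a root in $\ker\phi'$. So $X$ is a del Pezzo surface.

For $g\in G$, the basis $gH,gE_1,\dots,gE_n$ defines a second contraction of $X$ to a plane. By equivariance, $g|_F$ extends to an isomorphism between the two planes that matches the blown-up points. This isomorphism lifts to an automorphism of $X$ inducing $g$ on $L$.
\end{proof}

\begin{lemma}\label{lem:noroots}
Suppose that $g\in Z$ is elliptic or belongs to one of the classes below. Then $\phi$ is nonzero on every root in $L_g$.
\begin{center}
\begin{tabular}{c|c|c|c}
$n$&class&surface&automorphism\\ \hline
$6$&$3A_2$&$x^3+y^3+u^3+w^3=0$&$x\mapsto\zeta_3x$\\
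$7$&$2A_3+A_1$&$w^2=x^4+y^4+u^4$&$x\mapsto ix$\\
$8$&$2A_3+A_1$&$w^2=u^3+x^4u+y^6$&$x\mapsto ix$\\
$8$&$2A_4$&$w^2=u^3+x^5y+y^6$&$x\mapsto\zeta_5x$\\
$8$&$A_5+A_2+A_1$&$w^2=u^3+x^6+y^6$&$x\mapsto\zeta_6x$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The groups $\cD$ in the table have orders $9,16,16,25,36$. So Lemma \ref{lem:hol} applies in every case and gives $L_g\cap\ker\phi=(1-g)L$. We need to know that this lattice contains no roots. For elliptic $g$ this is \eqref{eq:ell}.

In the other cases, the displayed automorphism represents the class and fixes the smooth anticanonical curve $x=0$ pointwise. Every element of $(1-g)L$ therefore restricts trivially to that curve. A root does not, since it is the difference of two disjoint exceptional curves.
\end{proof}

\begin{corollary}\label{cor:oddnormal}
Suppose that $G$ has a normal subgroup $\gen r$, where $r$ has type $2A_4$ or $4A_2$, or has type $3A_2$ with $n=6$. Then $G$ is geometric.
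\end{corollary}

\begin{proof}
By Lemma \ref{lem:odd}, $r$ is central and its fixed surface $F$ is invariant. For $2A_4$ and $3A_2$, we can orient $F$ so that $[F]=-K$. Since $L_r=\EE$, Lemma \ref{lem:noroots} and Proposition \ref{prop:torelli} apply.

For $4A_2$, the surface $F$ is a curve $w^2=f_6(x,y)$ of genus two. Let $X$ be the del Pezzo surface $w^2=u^3+f_6(x,y)$. Every automorphism of $F$ extends to $X$, and $u\mapsto\zeta_3u$ has type $4A_2$. Mark $X$ so that this automorphism is the generator $r$ with the same normal angle.

Lemma \ref{lem:hol}, applied to $M$ and to $X$, gives two identifications of $\cD\cong\FF_3^4$ with $H^1(F,\FF_3)$. They differ by an element of $\Sp_4(3)$. The centralizer $C_W(r)\cong\Z/3\times\Sp_4(3)$ surjects onto $\Sp(\cD)$ with kernel $\gen r$. After changing the marking by an element of this centralizer, we have $G\le\Aut(X)$.
\end{proof}

\section{Realization on $M_5$ and $M_6$}\label{sec:56}

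In this section we prove that $G$ is geometric when $n=5$ or $6$. Two noncommuting reflections generate a group $\fS_3$, and this violates Lemma \ref{lem:dihedral}(a). Three commuting reflections have a product with $k=3$, which violates Proposition \ref{prop:inv}. So $G$ contains at most two reflections, and their product is central.

\subsection{Degree four}

Write $W_5$ as the group of signed permutations of $e_1,\dots,e_5$ with an even number of sign changes. Let $\varepsilon_I$ change the signs indexed by $I$. Let $B$ be the group of sign changes in $G$, and let $\bar G=G/B\le\fS_5$.

The automorphism group of a quartic del Pezzo surface contains all even sign changes. Among the possible images in $\fS_5$ are $\Z/4$, $\Dih_5$ and the copy of $\fS_3$ in $\fA_5$ \cite[Section 8.6]{dolgachev}. No image contains a four-group or has order $20$. Thus $G$ is geometric provided that $\bar G$ contains no transposition, contains no four-group, and does not have order $20$.

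\begin{proposition}\label{prop:5}
If $n=5$, then $G$ is geometric.
\end{proposition}

\begin{proof}
\emph{Step 1: transpositions.} An element over a transposition has signed cycle type $[2111]$, $[2\bar1\bar11]$, $[\bar2\bar111]$ or $[\bar2\bar1\bar1\bar1]$, where bars denote negative cycles. The second type has $k=3$, so it does not occur in $G$. The fourth has $\chi(M^g)=0$, and its square has $k=2$. Its fixed set would be a nonempty union of spheres and points, so it does not occur either.

Suppose that $G$ contains reflections. Their product $z$ is central, so $F_z^2\ge0$. Hence there are two reflections and $[F_z]=0$. By \eqref{eq:index}, $M^z$ consists of four points. By \eqref{eq:parity}, $z$ is not conjugate to $(12)(34)$. So we may assume that the reflections are those in $e_1\pm e_2$.

The group $G$ then acts on $\gen{e_3,e_4,e_5}$ without invariants, so some element acts there with negative trace. That element or its square acts there as an involution $u$ of trace $-1$ or $-3$. Multiplying by the two reflections, we can change its action on $\gen{e_1,e_2}$ to any other signed permutation with the same parity of sign changes. If $\tr u=-1$, we obtain an involution with $k=3$. If $u=-1$, we obtain the type $[\bar2\bar1\bar1\bar1]$. Thus $G$ contains no reflection.

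Now suppose that $g\in G$ lies over $(12)$. It has type $[\bar2\bar111]$; say it negates $e_3$. Then $g^2=\varepsilon_{12}$. Every element of $gB$ has the same type as $g$, so after relabeling $B$ is $\gen{\varepsilon_{12}}$ or $\gen{\varepsilon_{12},\varepsilon_{34}}$.

In the first case $G/B$ acts faithfully on $\gen{e_3,e_4,e_5}$, and $\varepsilon_3$ is its only nontrivial diagonal element. It follows that $G$ fixes a nonzero vector in $\gen{e_4,e_5}$, a contradiction.

In the second case $G$ preserves $\pm e_5$, so some $h\in G$ negates $e_5$. Replacing $h$ by $gh$ if necessary, we may assume that $h$ lies over $1$, $(34)$, $(13)(24)$ or $(14)(23)$. The first is impossible. Over $(34)$, one of $h$ and $h\varepsilon_{12}$ has an excluded type. In the last two cases exactly one of the two $2$-cycles of $h$ is negative, so $h^2$ is a sign change outside $B$. Hence $\bar G$ contains no transposition.

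\emph{Step 2: four-groups.} Suppose that $\bar G$ contains the four-group of double transpositions of $\{1,2,3,4\}$. Let $G'$ be the stabilizer of $\pm e_5$. By minimality, $G'$ negates $e_5$. If $B=1$, then $G'$ is a four-group or $\fA_4$. Its involutions have two positive $2$-cycles, so it fixes $e_5$. Thus $B\neq1$.

It follows that $B$ contains $z=\varepsilon_{1234}$, the only nontrivial even sign change that is invariant under the four-group. The group $G'$ is minimal and centralizes the elliptic involution $z$, so we can apply Section \ref{sec:torus} to $G'$ and $F_z$. The roots $\pm e_i\pm e_j$ with $i,j\le4$ are not killed, by Lemma \ref{lem:noroots}. If a root $e_5\pm e_i$ were killed, then by transitivity so would be some $e_5\pm e_j$ with $j\ne i$, and hence their difference. So $G'$ is geometric. This is impossible, because its image in $\fS_5$ contains a four-group.

\emph{Step 3: order $20$.} In this case a $2$-element of $G$ normalizes a subgroup $\gen r$ of order five and acts on it with order four. Since $\chi(M^r)=3$ is odd, this element preserves a component of $M^r$. This contradicts Lemma \ref{lem:odd}(c).
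\end{proof}

\subsection{Degree three}

For $n=6$, Lemma \ref{lem:normal2} and the remark at the start of this section show that $G$ has no reflections. By Proposition \ref{prop:inv}, all its involutions are even.

The group $W_6$ acts trivially on $\EE^*/\EE\cong\Z/3$. The lines orthogonal to the subsystems $D_5$ and $A_4+A_1$ are spanned by weights outside $\EE$. No element of $W_6$ negates these lines, so
\begin{equation}\label{eq:weight}
G\text{ preserves no line orthogonal to a subsystem $D_5$ or $A_4+A_1$.}
\end{equation}

\begin{proposition}\label{prop:6}
If $n=6$, then $G$ is geometric.
\end{proposition}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G$. The roots orthogonal to $A_4$ form an $A_1$. So \eqref{eq:weight} shows that $G$ preserves no subsystem $A_4$, and in particular $|N|\ne5$.

\emph{Case 1: $N=\gen z$ has order two.} Then $z$ is elliptic, and we use the torus $F=F_z$. The lattice $L^z$ is spanned by three exceptional classes $\ell_1,\ell_2,\ell_3$ with sum $-K$. By minimality, an element $\rho\in G$ of order three permutes them cyclically.

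Suppose that a root $\alpha$ is killed. Then $\alpha\notin D_4$, and $\alpha+z\alpha=\ell_i-\ell_j$ for some $i\ne j$. Hence the three points $\phi(\ell_i)$ coincide. So $G$ fixes a point of $F$ and is abelian. If $\rho$ acts trivially on $F$, it has type $3A_2$. Otherwise $\rho z$ fixes three points of $F$ and one other point, so $\tr(\rho z)=1$. Since $\rho$ has trace $-1$ on $\EE^z$, it has trace $-2$ on $D_4$, and again it has type $3A_2$. Thus either Proposition \ref{prop:torelli} or Corollary \ref{cor:oddnormal} applies.

\emph{Case 2: $N$ is a four-group.} Its involutions have $k=2$, so $N$ lies in a parabolic subgroup of type $A_3$ or $3A_1$. In the first case $G$ preserves a subsystem $A_3+2A_1\subset D_5$, contrary to \eqref{eq:weight}.

In the second case, the three roots are orthogonal to a unique pair of roots $\pm v$, and $N_W(N)=(\Z/2)^4\rtimes\fS_3$. By \eqref{eq:rank}, $G$ meets $(\Z/2)^4$ in $N$. Since $G$ negates $v$, we have $G\cong\fS_4$. The normalizer in $N_W(N)$ of a subgroup of order three is $\fS_3\times(\Z/2)^2$. Modulo that subgroup it has four involutions that invert it. Exactly one of them is even and negates $v$. So $G$ is unique up to conjugacy. The permutations of the coordinates of the Fermat cubic form a minimal group of this kind.

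\emph{Case 3: $N$ is nonabelian.} By \eqref{eq:rank}, $N$ is $\fA_5$ or $\fA_6$. By Lemma \ref{lem:elliptic}, its involutions have $k=2$. Hence $\EE\otimes\Q$ has irreducible summands of dimensions $4,1,1$ or $5,1$. By \eqref{eq:weight} we are in the second case, and $N$ lies in $W(A_5)=\fS_6$ as a transitive subgroup.

Thus $G\le\fS_6\times\gen{s_v}$, where $v$ is the root orthogonal to $A_5$ and $s_v$ is its reflection. The group $G$ negates $v$ and does not contain $s_v$. So it is the graph of the sign character on $\fS_6$ or on $\PGL_2(5)$. The first is excluded by \eqref{eq:rank}. The second is unique up to conjugacy, so it is the automorphism group of the Clebsch cubic.

\emph{Case 4: $N$ is a $3$-group.} By Corollary \ref{cor:oddnormal}, we may assume that $N$ is not generated by an element of type $3A_2$. Let $B\cong\FF_3^3$ be generated by the rotations of the three factors of a subsystem $3A_2$. An element of $B$ with $j$ nonzero coordinates has type $jA_2$.

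A Sylow subgroup of $W$ is $B\rtimes\Z/3$, and its elements of order three outside $B$ have type $2A_2$. An elementary abelian subgroup of order nine in it that is not contained in $B$ has a unique subgroup of type $3A_2$, so it cannot be minimal normal in $G$. We may therefore assume that $N\le B$. Each element of type $A_2$ or $2A_2$ determines the subsystem $3A_2$, so $G\le N_W(B)$.

The quotient $N_W(B)/B$ is the group of all signed permutations of $\FF_3^3$. The automorphism group of the Fermat cubic has index two in $N_W(B)$. It consists of the even elements, and its image is the group of signed permutations with an even number of sign changes. It remains to show that every element of $G$ is even.

Suppose not. Since all involutions are even, an odd $2$-element $g\in G$ acts on $B$ as a quarter turn about a coordinate axis, say the third. Any larger group of signed permutations contains an odd involution. So $G=(G\cap B)\rtimes\gen g$.

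On the first two factors $A_2$, the element $g$ has eigenvalues $\pm1,\pm i$. On the third it is $\pm1$. If it were $-1$, then $M^g$ would be a single point with $\sign(g)=3$, which is impossible for order four. So $g$ has invariants in both pieces, and minimality forces $B\le G$.

Put $r=(1,1,1)$ and $r'=grg^{-1}=(-1,1,1)$. Their fixed tori, suitably oriented, lie in the class $-K$ and have equal normal angles. The tori meet in at most three points, so they meet in exactly three, all positive. At each of these points $rr'$ has weights $(1,1)$. But $rr'$ has type $2A_2$, with $\chi(M^{rr'})=3$ and $\sign(rr')=1$. This contradicts \eqref{eq:sig}.
\end{proof}

\section{Realization on $M_7$}\label{sec:7}

Throughout this section $n=7$. We treat groups that contain $\beta$, a central elliptic involution, or a normal four-group.

\subsection{The Geiser class}

\begin{proposition}\label{prop:geiser}
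If $\beta\in G$, then $G$ is geometric.
\end{proposition}

\begin{proof}
By \eqref{eq:edmonds} and \eqref{eq:index}, $M^\beta$ is a connected surface $F$ of genus three. Orient it so that $[F]=-2K$. Here $\cD=\EE/2\EE^*$ and $W/\gen\beta=\Sp(\cD)$. By Lemma \ref{lem:hol}, $\bar G=G/\gen\beta$ acts faithfully on $H^1(F,\FF_2)$.

Suppose that $F$ has an invariant complex structure that is not hyperelliptic. Let $X$ be the double plane branched along the canonical quartic. Lemma \ref{lem:hol}, applied to $M$ and to $X$, conjugates $G$ into $\Aut(X)$. It remains to find such a structure.

Suppose that $F$ is the hyperelliptic curve $y^2=f(x)$. The hyperelliptic involution acts trivially modulo two, so it is not in $\bar G$. The conormal line to the hyperelliptic locus in Teichm\"uller space is spanned by $dx^2/y$. If $\bar G$ acts trivially on this line, then the structure has an invariant nonhyperelliptic deformation.

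Write a nontrivial element of $\bar G$ as $(x,y)\mapsto(\zeta x,\eta y)$, where $\zeta$ has order $m$. It acts on the conormal line by $\zeta^2/\eta$.
\begin{itemize}
\item If $0$ and $\infty$ are both branch points, then $m\mid6$. An even $m$ would make a power of the element hyperelliptic. For $m=3$ we have $\eta=\zeta^2$.
\item If exactly one is a branch point, then $m=7$ and $F$ is $y^2=x^7+1$.
\item If neither is, then $m\mid8$ and $\eta=\pm1$.
\end{itemize}
So if $\bar G$ acts nontrivially on the line, it contains $(-x,-y)$, or $(ix,y)$, or an element of order seven on $y^2=x^7+1$. We exclude each of these.

The involution $(-x,-y)$ acts freely on $F$. Its lifts are involutions, because $W$ is the direct product of $\gen\beta$ and the even subgroup. One lift has $k\ge4$ and so is elliptic. Its torus has intersection number $4$ with $F$, a contradiction.

Let $g$ lift $(ix,y)$. Then $g^2$ is even, and $g^2$ and $-g^2$ both have $k\le4$. So $g^2$ is elliptic. Its torus $T$ meets $F$ positively in all four fixed points of $(-x,y)$. One of $\pm g$ acts trivially on the tangent plane of $T$ at one of these points, and hence on all of $T$. It then rotates $F$ through the same angle at all four points. But the rotations are $i,i,-i,-i$.

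Finally let $g$ have order seven, with weights $a=(1,1,3)$ on $F$. We have $\chi(M^g)=3$. If $M^g$ contained a sphere $S$, then $[S]$ would be $\beta$-invariant, so $S\cdot F$ would be divisible by four. This gives $[S]=0$, and \eqref{eq:sig} would read $1=-\cot(\theta/2)\cot(\theta'/2)$. That is impossible for order seven. So $M^g$ consists of the three points on $F$.

Let $b_j$ be the normal weights. Localization in equivariant cohomology modulo seven, applied to $1$, $[F]^2$ and $p_1(M)$, gives
\[
\sum\frac1{a_jb_j}=0,\qquad\sum\frac{b_j}{a_j}=8,\qquad\sum\frac{a_j^2+b_j^2}{a_jb_j}=-18\qquad\text{in }\FF_7 .
\]
These equations imply $b_3=-1$, $b_1+b_2=6$ and $b_1b_2=4$. There is no solution, because the discriminant $6$ is not a square in $\FF_7$.
\end{proof}

\subsection{A central elliptic involution}

\begin{proposition}\label{prop:ell7}
If $\beta\notin G$ and $G$ has a central elliptic involution $z$, then $G$ is geometric.
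\end{proposition}

\begin{proof}
We apply Section \ref{sec:torus} to $F=F_z$. An element of order three in $Z$ would fix $F$ and both isolated points of $z$, contrary to Lemma \ref{lem:odd}. An element of order four in $Z$ has trace $-3$ by Lemma \ref{lem:elliptic}. It then has type $2A_3+A_1$, and Lemma \ref{lem:noroots} finishes the proof. So assume $Z=\gen z$.

The lattice $\Lambda=\EE^z$ has a basis of orthogonal roots $e_1,e_2,e_3$. The eight vectors $\frac12(-K\pm e_1\pm e_2\pm e_3)$ belong to $L$ and have degree one; we call them \emph{lines}. The roots outside $D_4$ are the $\pm e_i$ and vectors $\frac12(u+v)$, where $u\in D_4$ has norm four and $v=\pm e_i\pm e_j$. Every such $v$ occurs. Call $\pm e_i$ the short and $\pm e_i\pm e_j$ the long \emph{relative roots}. If a root is killed, then so is a relative root. We assume that this happens and derive a contradiction.

Let $\Gamma$ be the group of signed permutations of the $e_i$ induced by $G$. For $g\notin Z$,
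\begin{equation}\label{eq:trL}
\chi(M^g)+\chi(M^{gz})=6+2\tr(g\mid\Lambda).
\end{equation}

\emph{Step 1: two observations.} Let $g\notin Z$ be a $2$-element whose square is nontrivial but acts trivially on $\Lambda$. The involution in $\gen g$ is $z$ or has $k\le3$. Hence $M^g$ and $M^{gz}$ consist of spheres and points, and they have positive Euler characteristic. Involutions of $G$ also have fixed sets of positive Euler characteristic. By \eqref{eq:trL},
\[
-1\notin\Gamma.
\]

Next suppose that $g^2=z$ and $\lambda(g)=\epsilon=\pm1$, and let $v$ be a long relative root. We claim that
\begin{equation}\label{eq:trick}
\phi\bigl(\tfrac12(v-\epsilon gv)\bigr)\neq0\qquad\text{whenever }\tfrac12(v-\epsilon gv)\in\Lambda .
\end{equation}
Take a root $\alpha=\frac12(u+v)$. Then $\phi(\alpha-\epsilon g\alpha)=0$. Since $g^2=-1$ on $D_4$, the component $\frac12(u-\epsilon gu)$ is a root of $D_4$, and $\phi$ is nonzero on it. This proves the claim.

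\emph{Step 2: translations.} Let $G_0=\ker\lambda$, and let $g\in G_0$ translate $F$ by a point $\tau$ of order two. Then $\phi(g\ell-\ell)=\tau$ for every line $\ell$, so $g$ fixes no line.

If $g^2=1$, then $F_g$ and $F_{gz}$ miss $F$. So neither involution is elliptic, and $\tr(g\mid\Lambda)\ge1$. Therefore $g$ changes the sign of a single $e_i$, and $\phi(e_i)=\tau\ne0$.

If $g^2=z$, then $g$ fixes no long relative root, by \eqref{eq:trick}. Since $-1\notin\Gamma$, we may label so that $g=\diag(-1,-1,1)$. By \eqref{eq:trick} again,
\begin{equation}\label{eq:B}
\phi(e_1)\text{ and }\phi(e_2)\text{ are distinct points of order two.}
\end{equation}

If $G_0/Z$ has order four, then $G_0$ is nonabelian. Indeed, lifts of independent translations to a line bundle of degree two anticommute. If $G_0$ is quaternion, then \eqref{eq:B} holds for each pair of indices, and no relative root is killed. The remaining possibilities are:
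\begin{enumerate}[label=(\roman*)]
\item $G_0=Z$;
\item $G_0$ is a four-group, and it negates only $e_1$;
\item $G_0$ is $\Z/4$ or $\Dih_4$, it contains an element acting as $\diag(-1,-1,1)$, and $\Lambda^{G_0}=\Z e_3$.
\end{enumerate}
In each case, a killed relative root has nonzero projection to $\Lambda^{G_0}\otimes\Q$.

\emph{Step 3: reduction to an element of order four on $F$.} By Step 2, the span of the killed relative roots contains nonzero $G_0$-invariants. The cyclic group $G/G_0$ acts on them with none of the characters $1,\lambda,\bar\lambda$. So its order is four or six. If it is six, then $G_0=Z$, because a rotation of order three permutes the three points of order two. Then $\Gamma$ is cyclic of order dividing six and has no invariants, so it contains $-1$. This is excluded.

Thus there is $g\in G$ with $\lambda(g)=i$. In case (ii), $g$ acts on $\gen{e_2,e_3}$ as $-1$ or as a quarter turn, and again $-1\in\Gamma$. In case (i), we may label so that $g$ is a quarter turn on $\gen{e_1,e_2}$ and negates $e_3$. Then only $\pm e_3$ can be killed.

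In case (iii), $g$ negates $e_3$. The automorphism $g$ of $\Pic^0(F)$ has only one nonzero fixed point, and it fixes $\phi(e_3)$. By \eqref{eq:B}, $g$ interchanges $\pm e_1$ with $\pm e_2$, and it fixes neither $\phi(e_1)$ nor $\phi(e_2)$. So again only $\pm e_3$ can be killed.

\emph{Step 4: $\phi(e_3)\neq0$.} We have $\tr(g\mid\Lambda)=-1$, so the left side of \eqref{eq:trL} is $4$. Let $o,o'$ be the fixed points of $g$ on $F$, and let $\nu,\nu'$ be its eigenvalues on the fibers of $\cN$ there. Either $\cN=\cO(o+o')$ and $\nu'=\nu$, or $\cN=\cO(2o)$ and $\nu'=-\nu$. Put $\ell=\frac12(-K+e_1+e_2+e_3)$.

Suppose first that $g$ is a quarter turn on $\gen{e_1,e_2}$. Applying \eqref{eq:trick} to $g^2$ and $v=e_1+e_2$ shows that $g^4\ne z$. So $g^2$ and $g^2z$ are involutions with mean trace $-1$, and both are elliptic.

If $\nu=\pm i$, then $o$ and $o'$ are the isolated fixed points of $g^2$. By Lemma \ref{lem:elliptic}(a), neither $g$ nor $gz$ fixes $F_{g^2}$ pointwise. Hence both have fixed set $\{o,o'\}$ and signature $2$. Both must then have weights $(1,-1)$ at $o$, which is impossible. So, after replacing $g$ by $gz$ if necessary, $\nu=1$. Then $g$ fixes $F_{g^2}$ pointwise. This torus contains $o'$, so $\nu'=1$ and $\cN=\cO(o+o')$. Since $\ell+g^2\ell=-K+e_3$ and $g^2$ is the inversion of $F$ about $o$, we obtain $\phi(e_3)=o-o'\ne0$.

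Otherwise we are in case (iii), and we may assume that $ge_1=-e_2$ and $ge_2=-e_1$. By Step 1, each of $M^g$ and $M^{gz}$ is either $\{o,o'\}$ or a sphere. Replacing $g$ by $gz$ if necessary, assume $\nu\neq1$, so that $M^g=\{o,o'\}$. If $\nu=\nu'$, then $\sign(g)=2$ forces $\nu=-i$. The element $gz$ then has signature $-2$ instead of $2$. So $\cN=\cO(2o)$.

Take $o$ as the origin of $F$. From $\ell+g\ell=-K$ we get $(1+i)\phi(\ell)=0$, so $g$ fixes $\phi(\ell)$. It therefore does not fix $\phi(\ell-e_2)$. Since $(1-g)(\ell-e_2)=e_3$, we have $\phi(e_3)\ne0$. This is the desired contradiction.
\end{proof}

\subsection{A normal four-group}

\begin{proposition}\label{prop:four}
Suppose that $\beta\notin G$ and that $G$ has a minimal normal subgroup $N$ of order four. Then $G$ is geometric. The groups $G\cong\fS_4$ of this kind form a single conjugacy class in $W$.
\end{proposition}

\begin{proof}
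The involutions $z_1,z_2,z_3$ of $N$ are elliptic. In the notation of the previous proof for $z=z_1$, the element $z_2$ has trace $-1$ on $\Lambda$. If it were not diagonal, then $\ell-z_2\ell$ would be a root for some line $\ell$, contrary to \eqref{eq:ell}. So $N$ fixes a root $v$ and lies in its stabilizer $W(D_6)$.

Write $D_6\subset\Z^6=P_1\oplus P_2\oplus P_3$, with $P_j=\Z^2$. The elliptic elements of $W(D_6)$ are the changes of four signs. So we may assume that $z_j$ fixes $P_j$ and negates the other two planes. For $g\in G$, let $\bar g$ be the one of $\pm g$ that fixes $v$. This embeds $G$ in $W(D_6)$, and the image permutes the $P_j$ transitively. After a conjugation, $G$ contains the standard cyclic permutation $\rho$ of the three planes.

Let $B=C_G(N)$, and write $\bar g=(u_1,u_2,u_3)$ for $g\in B$. We claim that $B\setminus N$ contains no involution $g$. Let $j$ be the number of reflections among the $u_i$. The values of $k$ on $\bar gN$ are
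\[
\{2,2,2,6\},\quad\{1,3,3,5\},\quad\{2,2,4,4\},\quad\{3,3,3,3\}\qquad\text{for }j=0,1,2,3 .
\]
On $gN$ they are either these values or their complements to seven. Proposition \ref{prop:inv} excludes $j=0,1$. If $j=2$, it shows that $g=\bar g$ and that $g$ is diagonal. Then $N$, $g$ and $\rho g\rho^{-1}$ generate $(\Z/2)^4$, contrary to \eqref{eq:rank}.

If $j=3$, the elements of $gN$ are not all elliptic, by Lemma \ref{lem:elliptic}(b). So they all have $k=3$ and finite fixed sets. But one of $g$ and $gz_2$, say $h$, is an inversion of the torus $F_{z_1}$. At a fixed point of this inversion, one of $h$ and $hz_1$ fixes the normal plane. This contradiction proves the claim.

Every other element of $B$ has order four and square in $N$. Two of its entries are quarter turns. If the third were a reflection, then the product of the element with a conjugate by $\rho$ would be an involution outside $N$. So all entries are rotations, and $\bar B\le(\Z/4)^3$. This subgroup is $\rho$-invariant and does not contain $(2,2,2)$. It therefore lies in the group $B_0\cong(\Z/4)^2$ of triples with sum zero.

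The group $B\gen\rho$ has no character of order two, so it fixes $v$. By minimality, $G$ is generated by $B$, $\rho$ and an element $t=-\bar t$ that inverts $\rho$. We can take $\bar t$ to be the exchange of $P_1$ and $P_2$ composed with $(u,u,u)$. The parity of the number of sign changes shows that $u=\pm1$ or $u=\pm s$, where $s$ interchanges the two coordinates.

If $u=1$, then $k(t)=5$. If $u=-1$, then $k(t)=3$, and $x\cdot tx$ is odd for a root $x$ with one coordinate in $P_1$ and one in $P_3$. Proposition \ref{prop:inv} and \eqref{eq:parity} exclude both cases. The two remaining choices have $k=4$ and differ by $-s_v$. By \eqref{eq:ell}, an elliptic involution satisfies $x\cdot tx\equiv x\cdot x\pmod2$. Multiplying by $-s_v$ changes this parity whenever $x\cdot v$ is odd. So at most one of the two choices is elliptic, and $t$ is determined.

Thus $\bar G$ lies in a fixed group $B_0\rtimes\gen{\rho,\bar t}$ of order $96$, and $G=N\rtimes\gen{\rho,t}$ when $G\cong\fS_4$. Now consider the surface $w^2=x^4+y^4+u^4$. Its automorphism group is $\gen\beta\times((\Z/4)^2\rtimes\fS_3)$. The normal four-group in $(\Z/4)^2$ is elliptic, so it has invariants of rank one in $\EE$. One of the two complements to $\gen\beta$ is therefore minimal. By the argument above, its image is the whole group of order $96$. Hence $G$ is conjugate into the automorphism group of this surface.
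\end{proof}

\section{Realization on $M_8$}\label{sec:8}

Throughout this section $n=8$. We treat groups with a central involution.

\subsection{A central elliptic involution}

\begin{proposition}\label{prop:ell8}
If $G$ has a central elliptic involution $z$, then $G$ is geometric.
\end{proposition}

\begin{proof}
Apply Section \ref{sec:torus} to $F=F_z$. Since $\cN=\cO(o)$ for a unique point $o$, the group $G$ fixes $o$ and is abelian. The quotient $G/Z\cong\lambda(G)$ is cyclic, of order $m\in\{1,2,3,4,6\}$. Put $\Lambda=\EE^z\cong D_4$.

An element of order four in $Z$ fixes exactly one of the three isolated points of $z$. An element of order three in $Z$ permutes them cyclically, by Lemma \ref{lem:odd}. Hence $|Z|\in\{2,4,6\}$. If $|Z|=6$, a generator has fixed set $F$ and trace $-3$, and its square has trace $-1$. It has type $A_5+A_2+A_1$, and Lemma \ref{lem:noroots} finishes the proof. So assume $|Z|\le4$.

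We first show that
\begin{equation}\label{eq:m4}
\lambda(h)=i\quad\Longrightarrow\quad\tr(h\mid\EE^Z)\ge-2/|Z| .
\end{equation}
Such an $h$ is a $2$-element, so $\chi(M^h)$ is odd. It fixes two points $o,o'$ of $F$. If $M^h$ consists of spheres and points, then $\tr h\ge0$.

Otherwise $h$ fixes a surface $T$ of positive genus. This is not the fixed surface of $\beta$, whose pointwise stabilizer is $\gen\beta$ by Lemma \ref{lem:hol}. So $h^2$ is elliptic, $T=F_{h^2}$, and $\tr h=-2$ by Lemma \ref{lem:elliptic}. The eigenvalue of $h^2$ on $\cN$ at $o$ is opposite to its eigenvalues at the other three fixed points on $F$. Since $T\cap F\subset\{o,o'\}$, we must have $T\cap F=\{o\}$. Thus $h$ acts trivially on the fiber $\cN_o$. At most one element of $hZ$ does this, and averaging over the coset proves \eqref{eq:m4}.

\emph{Case 1: $Z=\gen{g_0}$ has order four.} By Lemma \ref{lem:elliptic}, $g_0$ has eigenvalues $i,i,-i,-i,-1,-1,-1,1$. So it has type $2A_3+A_1$, and $\EE^Z$ is spanned by a root $v$. The group $G$ negates $v$, so $m$ is even, and $m\ne4$ by \eqref{eq:m4}. If $m=2$, then $v$ is a $\lambda$-eigenvector. A killed root would lie in $L_{g_0}$, so there is none, by Lemma \ref{lem:noroots}.

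If $m=6$, write $G=P\times\gen\rho$ with $\rho$ of order three. The group $P$ is minimal and has $m=2$, so it acts on a del Pezzo surface containing $F$. The Bertini involution of that surface acts on $F$ as the inversion about $o$, and so does some $h\in P$. By Lemma \ref{lem:elliptic}(a) on that surface, $\beta h\in Z$. Thus $G=\gen{\beta,g_0,\rho}$.

The Sylow $3$-subgroups of $C_W(g_0)$ have order three, since they act faithfully on the rank two $\Z[i]$-lattice $D_4$. So $G$ is unique up to conjugacy. It is realized on $w^2=u^3+x^4u+y^6$ by the Bertini involution, $x\mapsto ix$ and $y\mapsto\zeta_3y$.

\emph{Case 2: $Z=\gen z$.} Let $g$ generate $G/Z$. It has no eigenvalue $1$ on $\Lambda$. If all its eigenvalues on $\Lambda$ are primitive $m$th roots of unity, then a killed root is orthogonal to $\Lambda$. It lies in $D_4$, so there is none. This covers $m=2,3$. It also covers $m=4$, because an eigenvalue $-1$ would give $\tr(g\mid\Lambda)\le-2$, contrary to \eqref{eq:m4}.

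Let $m=6$. Then $G=\gen{z,h}\times\gen\rho$, with $\lambda(h)=-1$ and $\rho$ of order three. The centralizer of $z$ in $W$ consists of the pairs in $\Aut(D_4)\times\Aut(\Lambda)$ that act in the same way on the discriminant groups. There are three classes of elements of order three in $\Aut(D_4)=W(F_4)$:
\begin{itemize}
\item $A_2$, which has trace $1$ and acts nontrivially only on $D_4/2D_4^*$;
\item $\tilde A_2$, which has trace $1$ and acts nontrivially only on $D_4^*/D_4$;
\item $A_2+\tilde A_2$, which has trace $-2$ and acts nontrivially on both.
\end{itemize}
Since $\rho$ rotates $F$, it acts nontrivially on $D_4/2D_4^*$, by Lemma \ref{lem:hol}. It also acts nontrivially on $\Lambda$, by Lemma \ref{lem:odd}(d). So $\rho$ is a pair of type $(A_2+\tilde A_2,A_2+\tilde A_2)$, $(A_2,A_2)$ or $(A_2+\tilde A_2,\tilde A_2)$. The first has type $4A_2$ in $W$ and is covered by Corollary \ref{cor:oddnormal}. Each of the other two determines $\gen\rho$ up to conjugacy in $C_W(z)$.

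In these two cases, $h$ negates the plane $\Lambda^\rho$ and acts as $\pm1$ on its orthogonal complement in $\Lambda$. The sign is $-1$, since $W(F_4)$ contains no rotation of order six that fixes a plane. So $h$ and $hz$ have mean trace $-4$. If $h^2=z$, their fixed sets would be finite, which is impossible. So they are involutions, and one of them is $\beta$ by Proposition \ref{prop:inv}.

Thus $G=\gen{\beta,z,\rho}$. Both possibilities occur on $w^2=u^3+x^6+y^6$. We take $z$ to be $x\mapsto-x$, and $\rho$ to be $(x,y)\mapsto(\zeta_3^{-1}x,\zeta_3y)$ or $(x,y)\mapsto(x,\zeta_3y)$.
\end{proof}

\subsection{The Bertini class}

\begin{proposition}\label{prop:bertini}
If $\beta\in G$, then $G$ is geometric and contains at most one subgroup generated by an element of type $4A_2$.
\end{proposition}

\begin{proof}
The fixed set of $\beta$ consists of a point $p$ and a surface $F$ of genus four with $[F]=\pm3K$. So $G$ embeds in $\SO(T_pM)$. By Lemma \ref{lem:hol}, $\bar G=G/\gen\beta$ acts faithfully on $H^1(F,\FF_2)\cong\EE/2\EE$.

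For $g\ne1,\beta$, let $f(g)$ be the number of fixed points of $g$ on $F$. If $\beta\in\gen g$, then $M^g=\{p\}\cup F^g$, so $f(g)=2+\tr g$. In particular, $f(r)=2-\tr r$ for $r$ of odd order.

\emph{Step 1: elements of prime order in $\bar G$.} Their lifts are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
lift&elliptic&$g^2=\beta$&$2A_2$&$3A_2$&$2A_4$&$4A_2$\\ \hline
$f$&$6$&$2$&$0$&$3$&$4$&$6$\\
at $p$&fixed torus&$(1,-1)$&$(1,-1)$&fixed torus&fixed torus&$(1,1)$
\end{tabular}
\end{center}
Indeed, a noncentral involution $g$ is elliptic, since $g$ and $-g$ both have $k\le4$. The types $A_2$ and $A_4$ would have $f<0$. The type $A_6$ would have $f=1$, and a cyclic cover cannot have a single branch point.

A fixed torus of $g$ is $\beta$-invariant, so it has class $\pm K$. It meets $F$ in three of the four fixed points of $\beta$ on it, and the fourth is $p$. This also gives $f=6$ for elliptic $g$. The fixed surface of a $4A_2$ has even intersection number with $F$, so it misses $p$, and the weights are given by Lemma \ref{lem:odd}. In the other two columns the weights follow from \eqref{eq:sig}, applied to $g$ and to $-g$ respectively.

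There are no elements of order nine. The type $A_8$ is excluded by Lemma \ref{lem:odd}. The other class has trace $2$, so $f=0$, while its cube has $f=3$. This again gives a cyclic cover with one branch point.

Write $\SO(4)=(\SU(2)_+\times\SU(2)_-)/\pm1$, where $\SU(2)_+$ consists of the elements with equal weights. Let $G_+=G\cap\SU(2)_+$. By the table, $G_+$ has no element of order four, so it is cyclic. Its elements of odd prime order are exactly the elements of type $4A_2$ in $G$. This proves the last assertion of the proposition.

By Corollary \ref{cor:oddnormal}, we may now assume that $G_+=\gen\beta$. Then $\bar G$ embeds in $\SO(3)$. Elements of type $3A_2$ and $2A_4$ cannot be inverted. So an element of order five would generate a normal subgroup, and we may assume that there is none. Finally, there is no element $g$ of order twelve with $g^6=\beta$. Such an element would have trace zero, so it would fix exactly two of the zero or three points of $F^{g^4}$.

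\emph{Step 2: $\bar G$ is cyclic.} Then $G$ is abelian. If it contains an elliptic involution, Proposition \ref{prop:ell8} applies. Otherwise $G$ is cyclic of order $2$, $4$, $6$ or $8$, with one class for each order except six. For order six there are two classes, $-2A_2$ and $-3A_2$. All five classes occur on the surface $w^2=u^3+xy(x^4+y^4)$. Its automorphism group is the stabilizer $\Z/3\times\GL_2(\FF_3)$ of the sextic in $\GL_2(\C)$.

\emph{Step 3: fixed point data when $\bar G$ is not cyclic.} Now $\bar G$ is dihedral, $\fA_4$ or $\fS_4$. Consider an element of order four in $\bar G$; it is conjugate to its inverse. We claim that its lifts $\pm g$ have order eight, so that $f(g)=2$. Otherwise $g^2$ is elliptic, and one lift, say $g$, acts trivially on $T_pF_{g^2}$ and hence on $F_{g^2}$. Then $\tr g=-2\neq\tr(-g^{-1})$, so $g$ is conjugate to $g^{-1}$. This is impossible for an element of order four that fixes a surface of positive square.

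Since $W$ has no element of order sixteen, the dihedral groups that occur are $\Dih_m$ with $m=2,3,4,6$. Elements of order three act freely on $F$, except possibly in $\fA_4$. The Riemann--Hurwitz formula gives $\sum_{\bar g\neq1}f(g)\equiv6\pmod{2|\bar H|}$, where the sum is over any subgroup $\bar H\le\bar G$. This leaves the following possibilities for $f$.
\begin{center}
\begin{tabular}{c|l|l}
$\bar G$&values of $f$&model in $\GL_2(\C)$\\ \hline
$\Dih_2$&$2,2,2$, or $2,6,6$&$Q_8$, or $\Dih_4$\\
$\Dih_3$&$2$ or $6$ on involutions&$Q_{12}$, or $\Dih_6$\\
$\Dih_4$&$2$ on rotations; $2$ and $6$ on the reflection classes&semidihedral\\
$\Dih_6$&$6$ on the center; $2$ and $6$ on the reflection classes&$\gen{Q_{12},\diag(1,-1)}$\\
$\fA_4$&$2$ on involutions; $0$ or $3$ in order three&two copies of $\SL_2(\FF_3)$\\
$\fS_4$&$6$ on transpositions; $2$ on other $2$-elements&$\GL_2(\FF_3)$
\end{tabular}
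\end{center}
For $\Dih_6$, the central involution has elliptic lifts because of the restriction on order twelve. The rotation angles at the fixed points are also determined, up to an automorphism of $\bar G$. For an element conjugate to its inverse they occur in opposite pairs. For an element of order three with three fixed points they are all equal.

Each row occurs on a del Pezzo surface $X:w^2=u^3+f_6(x,y)$. For the two groups containing $Q_{12}$, take $f_6=x^6+y^6$, with $Q_{12}$ generated by $\diag(\zeta_6,\zeta_6^{-1})$ and $(x,y)\mapsto(y,-x)$. The others are subgroups of the group in Step 2. The second copy of $\SL_2(\FF_3)$ is the twist of the first by a character of order three. The preceding analysis applies to these models, and the orders and eigenvalues of their elements identify their rows.

So we have a del Pezzo surface $X$ with Bertini curve $F'$, and an action of $\bar G$ on $F'$ induced from $X$, with the same fixed point data as the action on $F$.

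\emph{Step 4: the two actions are diffeomorphic.} The curve $F$ is not hyperelliptic. Indeed, $\bar G$ contains a four-group or a freely acting element of order three, and it does not contain a hyperelliptic involution. On a hyperelliptic curve, every automorphism of order three has a fixed point. A four-group acting on the line and preserving ten branch points has an involution that fixes a branch point, and this involution lifts only to elements of order four.

By the Eichler trace formula \cite[V.2]{FK}, the spaces $H^0(jK_F)$ and $H^0(jK_{F'})$ are isomorphic representations of $\bar G$ for all $j$. Hence both canonical curves lie in the same projective representation, and they are cut out by a quadric and a cubic with the same two characters. The pairs of such forms that define a smooth complete intersection are a Zariski open subset of a vector space. This set is connected. So there is an equivariant orientation-preserving diffeomorphism $F\to F'$.

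\emph{Step 5: conjugacy in $W$.} By Lemma \ref{lem:hol}, this diffeomorphism gives a $\bar G$-equivariant symplectic isomorphism from $\EE/2\EE$ to the corresponding space for $X$. Let $q(x)=x^2/2$, and let $q'$ be the pullback of the same form for $X$. The two forms are $\bar G$-invariant and have the same Arf invariant. So $q'(x)=q(x)+x\cdot v$ for a $\bar G$-invariant vector $v$ with $q(v)=0$.

The transvection $x\mapsto x+(x\cdot v)v$ commutes with $\bar G$ and carries $q$ to $q'$. Composing with it gives an equivariant isometry of quadratic spaces. Since $W/\gen\beta=\mathrm O(q)$, the group $G$ is conjugate into $\Aut(X)$.
\end{proof}

\section{The remaining groups}\label{sec:rest}

In the first two subsections, $n=7$ or $8$ and $\beta\notin G$. By Lemma \ref{lem:dihedral} and Proposition \ref{prop:inv},
\begin{equation}\label{eq:k3}
\text{an involution of $G$ that inverts an element of type $A_2$, $A_4$ or $A_6$ has $k=3$.}
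\end{equation}
In particular, such an involution is odd.

\subsection{Nonabelian minimal normal subgroups}

\begin{proposition}\label{prop:simple}
If $G$ has a nonabelian minimal normal subgroup $N$, then $n=7$ and $G$ is conjugate to the group $\PSL_2(7)$ acting on the double plane branched along the Klein quartic.
\end{proposition}

\begin{proof}
By \eqref{eq:rank}, $N$ is simple. Its order divides $2^{14}3^55^27$, its $2$-rank is at most three, and its Sylow $3$-subgroups are abelian. By the list of simple $\{2,3,5,7\}$-groups \cite{HLemp,atlas}, it is $\fA_5$, $\fA_6$, $\fA_7$, $\PSL_2(8)$ or $\PSL_2(7)$. The first four contain $\Dih_5$ or $\Dih_7$. All their involutions are even, so Lemma \ref{lem:odd}(b) and \eqref{eq:k3} exclude them. Thus $N=\PSL_2(7)$. Its nontrivial irreducible rational representations have dimensions $6,6,7,8$, with traces $2,-2,-1,0$ on an involution.

Suppose that the involutions have $k=2$. Then $N\le W(A_6)=\fS_7$. The roots orthogonal to $A_6$ form the empty system if $n=7$, and $A_1$ if $n=8$. So $G$ preserves the line orthogonal to $A_6$, respectively $A_6+A_1$, and some $g\in G$ negates it. Then $-g$ lies in the corresponding parabolic subgroup and normalizes $N$. Since $N$ is self-normalizing in $\fS_7$, the group $G$ contains $\beta$ or the negative of a reflection. Both are excluded.

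So the involutions are elliptic, and $n=7$ by Lemma \ref{lem:elliptic}. The group $N$ is not contained in $W(A_6)$, where $k\le3$. Hence $\EE\otimes\C$ is irreducible, and $G$ is $\PSL_2(7)$ or $\PGL_2(7)$.

Let $r\in N$ have order seven. By Lemma \ref{lem:odd}(c), $M^r$ consists of three points, and an element of order three in the normalizer of $\gen r$ permutes them cyclically. In $\PGL_2(7)$, an involution commutes with that element and inverts $r$. It would fix all three points. By \eqref{eq:k3} its trace is $1$, and this contradicts Lemma \ref{lem:dihedral}(a). So $G=N$.

The subgroups $\fS_4$ of $N$ are minimal. By Proposition \ref{prop:four}, they are conjugate to those of the Klein group. The Klein group preserves a theta characteristic \cite{KS}, and hence a quadratic refinement of the symplectic form on $\EE/2\EE^*$. Therefore $\fS_4\le N$ preserves a quadratic refinement. The sum of its translates over the seven cosets is one that is preserved by $N$.

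An element of order seven preserves a unique refinement, and that refinement is even. So, after conjugation, both $N$ and the Klein group lie in $\mathrm O_6^+(2)\cong\fS_8$, and hence in $\fA_8\le W(A_7)$. They act irreducibly on $\EE\otimes\Q$, so they are transitive on the eight letters. Any two transitive copies of $\PSL_2(7)$ in $\fS_8$ are conjugate.
\end{proof}

\subsection{Normal subgroups of odd order}

\begin{proposition}\label{prop:oddfit}
Suppose that all minimal normal subgroups of $G$ are abelian, and that the largest normal $2$-subgroup $O_2(G)$ has no nontrivial even element. Then $G$ is geometric.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal2}, either $O_2(G)=1$, or $n=7$ and $O_2(G)=\gen z$ with $-z$ elliptic. In the second case $G$ lies in $C_W(z)$, a $\{2,3\}$-group. A Sylow $3$-subgroup of $C_W(z)$ has order nine and contains elements of types $A_2$ and $3A_2$.

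The group $G$ has no quasisimple components. A center of even order would contribute even elements to $O_2(G)$. A nontrivial center of odd order would force a nonabelian Sylow subgroup, by transfer. Thus the Fitting subgroup $O_2(G)\times A$ contains its centralizer, where $A$ is abelian of odd order. By Corollary \ref{cor:oddnormal}, we may assume that no element of type $4A_2$ or $2A_4$ generates a normal subgroup.

\emph{Case 1: $A$ is not a $3$-group.} Then $O_2(G)=1$. A subgroup $(\Z/5)^2$ is minimal and contains an element of type $2A_4$. It would induce a translation of order five on a torus of square one, which is impossible. So $A$ contains an element $r$ of type $A_4$ or $A_6$ that generates a normal subgroup. The orthogonal root systems show that $A$ is cyclic of order $5$, $7$ or $15$.

If $|A|=5$, then $G/A\le\Z/4$. By \eqref{eq:k3}, an involution of $G$ is odd and has positive trace. So $G$ is contained in $\Dih_5$, and all its elements have positive trace. This contradicts minimality.

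If $|A|=7$ or $15$, then $G$ has no element of order four. For $|A|=15$, such an element would act on $\gen r$ with order four. It would also preserve a component of $M^r$, since $\chi(M^r)=5$ when $n=7$ and $\chi(M^A)=3$ when $n=8$. This contradicts Lemma \ref{lem:odd}(c).

The group $G$ preserves a subsystem $A_6$ or $A_4+A_2$, enlarged by an orthogonal $A_1$ when $n=8$. Hence some involution $t\in G$ negates the line orthogonal to this subsystem. Then $-t$ lies in the corresponding product of symmetric groups, so $k(-t)\le n-4$. By Proposition \ref{prop:inv}, equality holds and $t$ is elliptic. Equality means that $-t$ is nontrivial in each factor, so $t$ inverts $r$. This contradicts \eqref{eq:k3}.

\medskip
From now on $A$ is a $3$-group of rank at most two. Let $\Omega$ be its subgroup of elements of order dividing three. If $\Omega$ contains an element of type $4A_2$, then $\Omega$ is geometric by Corollary \ref{cor:oddnormal}. Proposition \ref{prop:bertini}, applied to $\gen{\beta,\Omega}$ acting on the resulting surface, shows that this element generates the only subgroup of its type in $\Omega$. That subgroup is then normal in $G$, contrary to our assumption.

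Suppose that $|\Omega|=9$, and let $m_1,\dots,m_4$ be the multiplicities in $\EE\otimes\C$ of the four conjugate pairs of nontrivial characters. The four subgroups of order three have types $j_iA_2$, where $j_i=\sum_l m_l-m_i$. Since $j_i\le3$, the possibilities for $(j_i)$ are
\[
(1,1,2,2),\quad(1,2,3,3),\quad(2,2,2,3),\quad(3,3,3,3).
\]
In the last case $n=8$. The group $\Omega$ then has five fixed points, with three on each of four tori, and each point lies on at most two tori. This is impossible. In the other cases $\EE^\Omega\ne0$.

\emph{Case 2: $A$ contains an element $r$ of type $3A_2$.} Its centralizer $C$ has index at most two in $G$, by the list above and Lemma \ref{lem:odd}(b). The group $C$ acts on the fixed torus $F$ with a cyclic central kernel. Its translations have order dividing $F^2\le2$. Their preimage in $C$ is nilpotent and normal, so its Sylow $2$-subgroup lies in $O_2(G)$. Thus there are at most two translations, and the image of $C$ in $\Aut(F)$ is abelian. So $C$ is nilpotent, and $C=O_2(G)\times A$.

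Suppose that $A$ has an element of order nine; we may take $r$ to be its cube. If $A$ is cyclic, then $G=A$ is generated by an element of type $A_8$. Otherwise $|A|\ge27$, and some element of order nine fixes $F$ pointwise. Its trace is $n-9$, so again it has type $A_8$. By Lemma \ref{lem:odd}, we conclude that $A=\Omega$.

Suppose that $G=C$. Since $\EE^A\ne0$, we have $n=7$ and $z\in G$. By Lemma \ref{lem:odd}(d), $A$ contains no element of type $A_2$. So $A=\gen r$ and $G=\gen{zr}$. The generator has type $A_5+A_2$, and this class is geometric \cite[Table 9]{DI}.

Suppose that $G\neq C$. Then the types are $(1,2,3,3)$. Let $a,b\in A$ have types $A_2$ and $2A_2$. By Lemma \ref{lem:odd}(d), some $2$-element $t$ inverts $a$. It interchanges the two subgroups of type $3A_2$, so it centralizes $b$. Its square is an even element of $O_2(G)$, so $t$ is an involution. By \eqref{eq:k3}, $k(t)=3$. Also $z\notin G$, since otherwise $tz$ would be an even involution inverting $a$.

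Hence $t$ negates $\EE^A$, which has rank $n-6$. It has one eigenvalue $-1$ on $(1-a)\EE$, and an even number on $(1-b)\EE$. So $n=8$, and $t$ is trivial on $(1-b)\EE$. It therefore lies in the Weyl group of the orthogonal system $2A_2$. One factor of that system spans $\EE^A$, and $-1\notin W(A_2)$. This is a contradiction.

\emph{Case 3: $A$ has no element of type $3A_2$.} Then $A=\Omega$, since the cube of an element of order nine has that type. We show that $G$ is not minimal. Recall that the involutions of $G$ have trace at least $n-8$.

If $z\in G$, then $|A|\le3$ and $G\le\gen z\times\fS_3$. The group $A$ fixes at least a plane in $\EE^z\cong D_4$. So minimality requires $|A|=3$ and an involution $t$ of trace $-2$ on $\EE^z$. But then $t$ and $tz$ have mean trace $-2$.

If $z\notin G$ and $|A|\le3$, then $G\le\fS_3$. The sum of the traces of its elements is positive.

Finally let the types be $(1,1,2,2)$, with $A=\gen{a,a'}$ and $a,a'$ of type $A_2$. A Sylow $2$-subgroup $S$ of $G$ acts faithfully on $A$, by signed permutations of $a$ and $a'$. By \eqref{eq:k3}, $S$ contains no element of order four and not all sign changes. So either $|S|\le2$, or $S$ consists of the identity, the inversion of $A$, and two involutions interchanging $\gen a$ and $\gen{a'}$.

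The lattice $\EE^A$ has rank $n-4$. On it, an involution that inverts both $a$ and $a'$ has trace $n-6$, and every other involution of $S$ has trace at least $n-8$. The sum of the traces of $S$ on $\EE^A$ is therefore at least $2n-12$ or $4n-26$, respectively. Both numbers are positive, so $\EE^G\neq0$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For $n=3,4$, the whole group $W_n$ acts on the del Pezzo surface of degree $9-n$ \cite[Sections 8.4, 8.5]{dolgachev}. For $n=5,6$, use Propositions \ref{prop:5} and \ref{prop:6}.

Let $n=7$ or $8$. If $\beta\in G$, use Proposition \ref{prop:geiser} or \ref{prop:bertini}. Suppose that $\beta\notin G$. If $O_2(G)$ has a nontrivial even element, then $G$ has a minimal normal $2$-subgroup consisting of even elements. By Lemma \ref{lem:normal2}, one of Propositions \ref{prop:ell7}, \ref{prop:four} and \ref{prop:ell8} applies. Otherwise Proposition \ref{prop:simple} or \ref{prop:oddfit} applies.
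\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a), (b) and (c) are equivalent for any finite subgroup of $\Mod^+(M_n)$ by \cite[Lemma 4.2]{llr}, which rests on work of Tian, Bando--Mabuchi and LeBrun. Clearly they imply (d).

Assume (d). The group $\Mod^+(M_n)$ is a hyperbolic reflection group. The finite group $G$ fixes a point of hyperbolic space, so it is conjugate into a finite standard parabolic subgroup. Since $H_2(M_n,\Z)^G$ has rank one, this subgroup omits exactly one simple root. Omitting $E_1-E_2$ gives an infinite group. Omitting any other root except $E_n$ gives a reducible group, by the proof of \cite[Lemma 2.6]{llr}. So $G$ is conjugate to a minimal subgroup of $W_n$.

Every isometry of $H_2(M_n,\Z)$ is induced by a diffeomorphism \cite{wall}. Theorem \ref{thm:model} therefore gives a del Pezzo surface $X$ with an action of $G$, and a diffeomorphism $M_n\to X$ that is $G$-equivariant on homology. Pulling back the complex structure and the action proves (b).
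\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $G\le W_5$ be the preimage of a subgroup of order $20$ in $\fS_5$. It is minimal and has order $320$. It is not smoothly realizable, by Step 3 in the proof of Proposition \ref{prop:5}. Every cyclic subgroup and every Sylow subgroup of $G$ has cyclic image in $\fS_5$, of order dividing four or five. Each of them is therefore geometric.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AS} M. F. Atiyah and I. M. Singer. The index of elliptic operators III. \emph{Ann. of Math.} 87 (1968), 546--604.
\bibitem{BK} D. Baraglia and H. Konno. A note on the Nielsen realization problem for K3 surfaces. \emph{Proc. Amer. Math. Soc.} 151 (2023).
\bibitem{brown} K. S. Brown. \emph{Cohomology of Groups}. Springer, 1982.
\bibitem{carter} R. W. Carter. Conjugacy classes in the Weyl group. \emph{Compositio Math.} 25 (1972), 1--59.
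\bibitem{CLW} W. Chen, T.-J. Li and W. Wu. Symplectic rational $G$-surfaces and equivariant symplectic cones. \emph{J. Differential Geom.} 119 (2021).
\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson. \emph{Atlas of Finite Groups}. Oxford University Press, 1985.
\bibitem{dolgachev} I. V. Dolgachev. \emph{Classical Algebraic Geometry: A Modern View}. Cambridge University Press, 2012.
\bibitem{DI} I. V. Dolgachev and V. A. Iskovskikh. Finite subgroups of the plane Cremona group. In \emph{Algebra, Arithmetic, and Geometry}, Vol. I, Progr. Math. 269 (2009), 443--548.
\bibitem{edmonds} A. L. Edmonds. Aspects of group actions on four-manifolds. \emph{Topology Appl.} 31 (1989), 109--124.
\bibitem{FL} B. Farb and E. Looijenga. The Nielsen realization problem for K3 surfaces. \emph{J. Differential Geom.} 127 (2024).
\bibitem{FK} H. M. Farkas and I. Kra. \emph{Riemann Surfaces}, second edition. Springer, 1992.
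\bibitem{freedman} M. H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982), 357--453.
\bibitem{gghkp} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell. Pseudo-isotopies of simply connected 4-manifolds. Preprint, 2023.
\bibitem{GP} M. Geck and G. Pfeiffer. \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}. Oxford University Press, 2000.
\bibitem{gordon} C. McA. Gordon. On the $G$-signature theorem in dimension four. In \emph{\`A la recherche de la topologie perdue}, Progr. Math. 62 (1986), 159--180.
\bibitem{HL} I. Hambleton and R. Lee. Finite group actions on $P^2(\C)$. \emph{J. Algebra} 116 (1988), 227--242.
\bibitem{HLemp} B. Huppert and W. Lempken. Simple groups of order divisible by at most four primes. \emph{Proc. F. Scorina Gomel State Univ.} 16 (2000), 64--75.
\bibitem{KS} S. Kallel and D. Sjerve. Invariant spin structures on Riemann surfaces. \emph{Ann. Fac. Sci. Toulouse Math.} 19 (2010), 457--477.
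\bibitem{kerckhoff} S. P. Kerckhoff. The Nielsen realization problem. \emph{Ann. of Math.} 117 (1983), 235--265.
\bibitem{lee} S. E. B. Lee. The Nielsen realization problem for high degree del Pezzo surfaces. \emph{Geom. Dedicata} 218 (2024).
\bibitem{lee-inv} S. E. B. Lee. Isotopy classes of involutions of del Pezzo surfaces. \emph{Adv. Math.} 426 (2023).
\bibitem{llr} S. E. B. Lee, T. Lewis and S. Raman. Cyclic Nielsen realization for del Pezzo surfaces. arXiv:2504.17235.
\bibitem{looijenga} E. Looijenga. Rational surfaces with an anti-canonical cycle. \emph{Ann. of Math.} 114 (1981), 267--322.
\bibitem{mcmullen} C. T. McMullen. Dynamics on blowups of the projective plane. \emph{Publ. Math. IH\'ES} 105 (2007), 49--89.
\bibitem{pesikoff} E. Pesikoff. Homological Nielsen realization for the manifolds $\#_n\CP^2$. arXiv:2605.27537.
\bibitem{richardson} R. W. Richardson. Conjugacy classes of involutions in Coxeter groups. \emph{Bull. Austral. Math. Soc.} 26 (1982), 1--15.
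\bibitem{wall} C. T. C. Wall. Diffeomorphisms of 4-manifolds. \emph{J. London Math. Soc.} 39 (1964), 131--140.
\bibitem{wil} D. M. Wilczy\'nski. Group actions on the complex projective plane. \emph{Trans. Amer. Math. Soc.} 303 (1987), 707--731.
\end{thebibliography}

\end{document}
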